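\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ires}{I_{\rm res}(\Lambda)}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof for Resonant Spectral Submanifolds]{A Short Proof of the Existence and Regularity of Stable Resonant Spectral Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Resonances, Spectral Submanifold, Linear Conjugacy, Normal Form, Logarithmic Polynomial}
\subjclass[2020]{37D10, 37C05, 37G05}

\begin{abstract}
Kogelbauer and de la Llave proved that an analytic map with an invertible semisimple linear part has a $C^{r_*,\alpha}$ linearizing parametrization along every stable invariant subspace, even if resonances occur. We give a short, self-contained proof. The parametrization is the composition of an analytic normalizing map with a finite logarithmic polynomial, so no logarithmic series has to be summed. The logarithmic variables are attached to a flag of slow subspaces, and the H\"older estimate follows by induction along this flag from a geometric series.
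\end{abstract}

\maketitle

\section{Introduction}

Near a fixed point of a map, one often looks for an invariant manifold tangent to a given sum of eigenspaces, together with coordinates on it in which the dynamics is linear. Let $f$ be analytic near $0\in\C^s$, with $f(0)=0$ and $A=Df(0)$, and let $X_1$ be an $A$-invariant subspace with inclusion map $\iota_{X_1}$. Both objects are provided by a solution of
\begin{equation}\label{invariance}
 f\circ h=h\circ A|_{X_1},\qquad h(0)=0,\qquad Dh(0)=\iota_{X_1}.
\end{equation}
Resonances among the eigenvalues can prevent $h$ from being smooth. For instance, take $f(y_1,y_2)=(\mu y_1,\mu^2(y_2+y_1^2))$ with $0<\mu<1$, and let $X_1$ be the first axis. Then $h(x)=(x,x^2\log|x|/\log\mu)$ is a solution, and there is no solution of class $C^2$.

Kogelbauer and de la Llave \cite{KL} showed that logarithms always suffice when $A$ is invertible and semisimple and contracts $X_1$. They also gave an explicit lower bound for the regularity of $h$. The aim of this note is a simpler proof of their theorem. We construct $h$ in the form
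\begin{equation}\label{factorization}
 h=K\circ p,
\end{equation}
where $K$ is analytic and $p$ is a \emph{finite} logarithmic polynomial.

\subsection{Remarks on Earlier Work}

The proof in \cite{KL} builds $h$ as an infinite logarithmic series. It introduces a Banach algebra of formal series whose coefficients are holomorphic on strips, bounds the inverses of shift operators, and runs a contraction in that algebra. The formal fixed point is turned into a function by Cauchy estimates and a factorization of its monomials. The regularity of the factors comes from pointwise derivative estimates near a union of singular sets. None of these steps is needed here.

The map $K$ is the Poincar\'e--Dulac normalization on the stable manifold. For normal forms of contractions see Sternberg \cite{St} and Rosay and Rudin \cite[Appendix]{RR}; for the formulation as a parametrization see Cabr\'e, Fontich and de la Llave \cite{CFL}. We include the classical proof, which involves neither logarithms nor H\"older norms.

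The idea of normalizing first and removing the resonant terms afterwards is also classical. It underlies the theory of finitely smooth linearization; see Kondratiev and Samovol \cite{KS}, Samovol \cite{Sa}, and Bronstein and Kopanskii \cite{BK}. The quotients $\Delta_i(n)$ used below are those in the stable part of Samovol's condition $S(k)$, a connection already noted in \cite{KL}. Bonckaert, Naudot and Yang \cite{BNY} and Bonckaert and Naudot \cite{BN} obtained logarithmic linearizations of hyperbolic germs from normal forms. Sharp results for planar maps of low regularity were recently given by Tong and Li \cite{TL}.

From \cite{KL} we take the logarithms of power functions, the method of Lemma~\ref{lem_shift}, and the idea of cutting a support at a threshold contraction rate. Two choices are responsible for the simplification. First, we solve the normal form equation for a map from $X_1$ into the whole stable subspace. This is a finite triangular system, and only the resonances of the selected eigenvalues enter it. Second, we use one nested family of logarithms, instead of one logarithm adapted to the support of each resonance. Products of logarithms can then be treated one variable at a time by the standard dyadic decomposition of a homogeneous function.

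To state the theorem, let $\lambda_1,\dots,\lambda_s$ be the eigenvalues of $A$, and let $\Lambda=(\lambda_1,\dots,\lambda_d)$ be those of $A|_{X_1}$. Suppose that $A$ is invertible and that $a_j:=-\log|\lambda_j|>0$ for $j\le d$. The set of resonant indices,
\[
 \Ires=\{n\in\mathbb N_0^d:\ |n|\ge2,\ \lambda^n=\lambda_j\text{ for some }j\le s\},
\]
is finite, because $\lambda^n\to0$ as $|n|\to\infty$. For $n\in\Ires$ and $\varnothing\ne S\subseteq\supp n$ put
\[
 r(n)=\min\Big\{|n|-1,\ \min_{j\in\supp n}n_j\Big\},\qquad
 \Delta_\Lambda(n;S)=\frac{\sum_{j\in S}n_ja_j}{\max_{j\in S}a_j},
\]
and write $\Delta_\Lambda(n)=\Delta_\Lambda(n;\supp n)$. If $\Ires\neq\varnothing$, define
\[
 r_*=\min_n r(n),\qquad
 \alpha_*=\min\Big\{1,\ \min_n\Delta_\Lambda(n)-r_*\Big\},\qquad
 D=\min_n\max_S\Delta_\Lambda(n;S),
\]
where $n$ ranges over $\Ires$. The number $D$ is called $D_\Lambda^{\rm opt}$ in \cite{KL}.

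\begin{theorem}[{\cite[Theorem 1.1]{KL}}]\label{mainthm}
Let $f$ be analytic near $0\in\C^s$, with $f(0)=0$ and with $A=Df(0)$ invertible and semisimple. Let $X_1$ be spanned by eigenvectors whose eigenvalues $\lambda_1,\dots,\lambda_d$ have modulus less than one. Then there are a ball $B\subset X_1$ about zero and a $C^1$ embedding $h:B\to\C^s$ satisfying \eqref{invariance}. Its image is tangent to $X_1$ and forward invariant, and the following hold.
\begin{enumerate}
\item[(i)] If $\Ires=\varnothing$, then $h$ is analytic. Otherwise $\alpha_*>0$, and $h\in C^{r_*,\alpha}(B)$ for all $0<\alpha<\alpha_*$. In particular, every $0<\alpha<1$ is allowed if $\Delta_\Lambda(n)\ge r_*+1$ for all resonant $n$.
\item[(ii)] For every $N\ge2$ there is a logarithmic polynomial $h^{<N}$ of degree less than $N$ such that $h-h^{<N}$ and $f\circ h^{<N}-h^{<N}\circ A$ are $O(|x|^{N-\varepsilon})$ for all $\varepsilon>0$.
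\item[(iii)] If $f$ is the complexification of a real map and $X_1$ is invariant under conjugation, then $h$ maps real points to real points.
\end{enumerate}
\end{theorem}

The same proof gives the regularity bounds of \cite[Corollaries 1.2 and 1.5]{KL}.

\begin{corollary}\label{cor_weighted}
If $\Ires\neq\varnothing$, then $h\in C^{k,\alpha}(B)$ for every integer $k\ge1$ and every $0<\alpha<1$ with $k+\alpha<D$.
\end{corollary}

\begin{corollary}\label{cor_conj}
If $X_1=\C^s$, then $h^{-1}\circ f\circ h=A$ near zero, and $h^{-1}$ has the regularity stated for $h$.
\end{corollary}

Section~\ref{sec_notation} defines the logarithmic polynomials that we use. Sections~\ref{sec_normal} and~\ref{sec_log} construct $K$ and $p$, and Section~\ref{sec_proof} composes them. Section~\ref{sec_example} works out an example, and Section~\ref{sec_conclusion} concludes.

\section{Notation and Definitions}\label{sec_notation}

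Fix an eigenbasis $e_1,\dots,e_s$ such that $e_1,\dots,e_d$ span $X_1$ and $e_1,\dots,e_{d'}$ span the stable subspace $E$. Thus $|\lambda_j|<1$ exactly when $j\le d'$. We use the Euclidean norm of this basis, and write $x$ for points of $X_1$ and $y$ for points of $E$. In the real case we take a basis that is permuted by the conjugation.

Analytic means holomorphic, while the classes $C^{k,\alpha}$ refer to real derivatives. We use the norm $\|g\|_{k,\alpha}=\sum_{r\le k}\sup|D^rg|+[D^kg]_\alpha$, where $[\,\cdot\,]_\alpha$ is the H\"older seminorm. For $k\ge1$, the class $C^{k,\alpha}_{\rm loc}$ is closed under products, compositions and local inverses.

For the rest of this section, assume $\Ires\ne\varnothing$. Every resonant $n$ satisfies $\Delta_\Lambda(n)>r(n)\ge1$. Indeed, if $\supp n$ is a single point, then $\Delta_\Lambda(n)=|n|>r(n)$. Otherwise $\Delta_\Lambda(n)>n_j\ge r(n)$, where $j\in\supp n$ has the largest $a_j$. Therefore
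\begin{equation}\label{indices}
 r_*\ge1,\qquad \alpha_*>0,\qquad r_*+\alpha_*\le\min_n\Delta_\Lambda(n)\le D.
\end{equation}

\subsection{Admissible Logarithmic Polynomials}

Let $b_1<\dots<b_\ell$ be the distinct values among $a_1,\dots,a_d$. They determine a flag $Y_1\subset\dots\subset Y_\ell=X_1$, where $Y_i$ is spanned by the $e_j$ with $j\le d$ and $a_j\le b_i$. With $c=(D+1)b_\ell$, define
\begin{equation}\label{def_tau}
 \phi_i(x)=\sum_{j\le d,\ a_j\le b_i}|x_j|^{c/a_j},\qquad
 \tau_i=-\frac1c\log\phi_i,\qquad \tau=(\tau_1,\dots,\tau_\ell).
\end{equation}
All exponents $c/a_j$ are at least $D+1$, so $\phi_i\in C^{k+1}$ for every integer $k<D$. All $\tau_i$ are finite on the dense invariant open set $\Omega=\{\phi_1>0\}$. Since $\phi_i(Ax)=e^{-c}\phi_i(x)$, we have
\begin{equation}\label{shift}
 \tau(Ax)=\tau(x)+\one,\qquad \one=(1,\dots,1).
\end{equation}
A \emph{logarithmic polynomial} is a finite linear combination of monomials $x^n\tau^q$ with $n\ne0$. The degree of $x^n\tau^q$ is $|n|$.

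\begin{definition}
For $n\in\mathbb N_0^d$ put
\[
 \Delta_i(n)=\frac1{b_i}\sum_{j\le d,\ a_j\le b_i}n_ja_j,\qquad
 J(n)=\{i:\Delta_i(n)\ge D\}.
\]
The monomial $x^n\tau^q$ is \emph{admissible} if $q_i=0$ for all $i\notin J(n)$. A linear combination of admissible monomials is also called admissible.
\end{definition}

Each $\Delta_i$ is additive and nonnegative, so \emph{products of admissible monomials are admissible}. Moreover,
\begin{equation}\label{J_nonempty}
 J(n)\ne\varnothing\qquad\text{for all }n\in\Ires.
\end{equation}
To see this, choose $S$ with $\Delta_\Lambda(n;S)\ge D$ and $i$ with $b_i=\max_{j\in S}a_j$. Then $\Delta_i(n)\ge\Delta_\Lambda(n;S)$.

\section{Preliminaries: Reduction to a Polynomial Normal Form}\label{sec_normal}

Call a pair $(\gamma,j)$ with $\gamma\in\mathbb N_0^{d'}$ and $j\le s$ \emph{resonant} if $|\gamma|\ge2$ and $\lambda^\gamma=\lambda_j$. In that case $|\lambda_j|<1$, so $e_j\in E$.

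\begin{proposition}[Poincar\'e--Dulac]\label{prop_normal}
There are a polynomial map $R=A|_E+G:E\to E$, a ball $W\subset E$ about zero with $R(W)\subset W$, and an analytic map $K:W\to\C^s$ such that
\[
 f\circ K=K\circ R,\qquad K(0)=0,\qquad DK(0)=\iota_E.
\]
The map $G$ consists of terms $y^\gamma e_j$ with $(\gamma,j)$ resonant, and the Taylor series of $K$ contains no such term. These properties determine $R$ and the germ of $K$.
\end{proposition}

\begin{proof}
Choose $\rho$, $L$ and $N\ge2$ with $\|A|_E\|<\rho<1$, $L>\|A^{-1}\|$ and $L\rho^N<1$. For $|\gamma|\ge2$, the coefficient of $y^\gamma e_j$ in $f\circ K=K\circ R$ gives
\[
 (\lambda_j-\lambda^\gamma)K_{\gamma,j}-G_{\gamma,j}
 =\text{a polynomial in coefficients of $K$ and $G$ of lower order}.
\]
Set $K_{\gamma,j}=0$ if $(\gamma,j)$ is resonant, and $G_{\gamma,j}=0$ if it is not. The remaining coefficient is then uniquely determined. For $|\gamma|\ge N$ we have $|\lambda^\gamma|<1/L<|\lambda_j|$, so $G$ is a polynomial.

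Let $K_0$ be the part of the formal series $K$ of degree less than $N$, and put $\Phi(H)=f^{-1}\circ H\circ R$. For some $C>0$ and all small $y$,
\[
 |\Phi(K_0)(y)-K_0(y)|\le C(1-L\rho^N)|y|^N,\qquad |R(y)|\le\rho|y|.
\]
Choose $\delta>0$ such that $f^{-1}$ is analytic and $L$-Lipschitz on $\{|z|<\delta\}$. Let $W$ be a ball on which the two inequalities hold and $|K_0(y)|+C|y|^N<\delta$. Put $\|H\|=\sup_{W\setminus\{0\}}|H(y)|/|y|^N$. The analytic maps $H$ on $W$ with $\|H-K_0\|\le C$ form a complete metric space, on which
\[
 \|\Phi(H)-\Phi(H')\|\le L\rho^N\|H-H'\|,\qquad
 \|\Phi(H)-K_0\|\le L\rho^NC+C(1-L\rho^N)=C.
\]
The fixed point of $\Phi$ is the required map $K$.
\end{proof}

It remains to solve $R\circ p=p\circ A|_{X_1}$ for a map $p:X_1\to E$.

\section{Exact Solution of the Reduced Equation by Logarithmic Polynomials}\label{sec_log}

Throughout this section $\Ires\ne\varnothing$.

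\subsection{A Difference Equation for Polynomials}

\begin{lemma}\label{lem_shift}
Let $J\ne\varnothing$, and let $Q$ be a polynomial in indeterminates $\tau_i$, $i\in J$. Exactly one polynomial $U$ in these indeterminates satisfies $U(\tau+\one)-U(\tau)=Q(\tau)$ and vanishes when $\tau_{\min J}=0$.
\end{lemma}

\begin{proof}
In the variables $t=\tau_{\min J}$ and $\theta_i=\tau_i-t$, $i\ne\min J$, the shift acts only by $t\mapsto t+1$. Write $Q=\sum_rc_r(\theta)\binom tr$ and take $U=\sum_rc_r(\theta)\binom t{r+1}$. The difference of two solutions vanishes for every integer $t$, and hence identically.
\end{proof}

\subsection{Regularity of Admissible Monomials}

\begin{lemma}\label{lem_regularity}
Let $u=x^n\tau^q$ be admissible, with $n\neq0$.
\begin{enumerate}
\item[(a)] For $0<\varepsilon<1$ we have $|u(x)|\le C_\varepsilon|x|^{|n|-\varepsilon}$ on $\Omega\cap\{|x|\le1\}$.
\item[(b)] If $k\ge1$, $0<\alpha<1$ and $k+\alpha<D$, then $u$ extends from $\Omega$ to a function in $C^{k,\alpha}_{\rm loc}(X_1)$.
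\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $j\in\supp n$ with the smallest $a_j$. We may assume $x_j\neq0$. If $q_i>0$, then $\Delta_i(n)>0$, so $a_j\le b_i$ and $|x_j|^{c/a_j}\le\phi_i(x)\le d$. Hence $|\tau^q|\le C_\varepsilon|x_j|^{-\varepsilon}$, and $|u|\le C_\varepsilon|x_j|^{1-\varepsilon}|x|^{|n|-1}$.

(b) If $q=0$, then $u$ is a polynomial. Otherwise we use induction on the largest $i$ with $q_i>0$. The factors $x_j^{n_j}$ with $a_j>b_i$ are smooth and do not affect $\Delta_1(n),\dots,\Delta_i(n)$, so we may delete them. Then $u$ is a function on $Y_i$, and admissibility gives
\[
 |\lambda^n|=e^{-b_i\Delta_i(n)}\le e^{-b_iD}.
\]

Let $q'\le q$ componentwise. The monomial $x^n\tau_1^{q_1'}\cdots\tau_{i-1}^{q'_{i-1}}$ is admissible, so it is in $C^{k,\alpha}_{\rm loc}(Y_i)$ by induction. The function $\tau_i$ is $C^{k+1}$ on $Y_i\setminus\{0\}$. Consequently
\begin{equation}\label{away}
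 x^n\tau^{q'}\in C^{k,\alpha}_{\rm loc}(Y_i\setminus\{0\})\qquad\text{for all }q'\le q.
\end{equation}

Take $\psi\in C_c^\infty(\mathbb R)$ with $\sum_{m\in\mathbb Z}\psi(t-m)=1$. The function $\psi(\tau_i)$ has compact support in $Y_i\setminus\{0\}$. For $m\in\mathbb Z$ define, using \eqref{shift},
\[
 g_m=\psi(\tau_i)\cdot(u\circ A^m)=(\lambda^n)^m\,\psi(\tau_i)\,x^n(\tau+m\one)^q.
\]
Expanding the last factor and applying \eqref{away}, we find that $g_m\in C^{k,\alpha}(Y_i)$ and
\[
 \|g_m\|_{k,\alpha}\le C(1+m)^{|q|}e^{-mb_iD}\qquad(m\ge0).
\]
For $m\ge0$ the linear map $A^{-m}|_{Y_i}$ has norm $e^{mb_i}\ge1$, so
\begin{equation}\label{geometric}
 \|g_m\circ A^{-m}\|_{k,\alpha}
 \le e^{mb_i(k+\alpha)}\|g_m\|_{k,\alpha}
 \le C(1+m)^{|q|}e^{-mb_i(D-k-\alpha)}.
\end{equation}
On the other hand, $g_m\circ A^{-m}=\psi(\tau_i-m)\,u$, and therefore
\[
 u=\sum_{m\in\mathbb Z}g_m\circ A^{-m}\qquad\text{on }\Omega\cap Y_i.
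\]
On a bounded set, $\tau_i$ is bounded below, so only finitely many negative $m$ contribute. By \eqref{geometric} the series converges in $C^{k,\alpha}$ on that set. Its sum is the required extension.
\end{proof}

Since $D>1$, there are pairs $(k,\alpha)$ as in (b). We identify each admissible logarithmic polynomial with its continuous extension to $X_1$. Identities and bounds proved on $\Omega$ then hold everywhere by density.

\subsection{Solution of the Reduced Invariance Equation}

\begin{proposition}\label{prop_p}
The equation $R\circ p=p\circ A|_{X_1}$ has a solution $p:X_1\to E$ whose components are admissible logarithmic polynomials of the form
\begin{equation}\label{form_p}
 p_j=x_j+\sum_{n\in\Ires,\ \lambda^n=\lambda_j}U_{j,n}(\tau)\,x^n,\qquad 1\le j\le d',
\end{equation}
where $x_j=0$ for $j>d$.
\end{proposition}

\begin{proof}
The $j$-th component of the equation is
\begin{equation}\label{component}
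 p_j\circ A-\lambda_jp_j=G_j(p).
\end{equation}
If $y^\gamma$ occurs in $G_j$, then $\lambda_j=\lambda^\gamma$ is a product of at least two numbers of modulus less than one. Hence $G_j$ depends only on the variables $y_l$ with $|\lambda_l|>|\lambda_j|$. We solve the equations \eqref{component} in order of decreasing $|\lambda_j|$, so the corresponding $p_l$ are already known.

Every monomial $x^n\tau^q$ of such a $p_l$ is admissible and satisfies $n\ne0$ and $\lambda^n=\lambda_l$. Multiplying out gives an admissible expression
\[
 G_j(p)=\sum_nQ_{j,n}(\tau)\,x^n,
\]
in which every $n$ satisfies $|n|\ge2$ and $\lambda^n=\lambda_j$. These indices belong to $\Ires$, so $J(n)\ne\varnothing$ by \eqref{J_nonempty}. By \eqref{shift}, the expression \eqref{form_p} solves \eqref{component} as soon as
\[
 U_{j,n}(\tau+\one)-U_{j,n}(\tau)=\lambda_j^{-1}Q_{j,n}(\tau)\qquad\text{for each }n.
\]
We take the solution given by Lemma~\ref{lem_shift} with $J=J(n)$. It involves only the $\tau_i$ with $i\in J(n)$, so $p_j$ is admissible.
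\end{proof}

\section{Proof of the Main Theorem and Its Corollaries}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{mainthm} and Corollary~\ref{cor_weighted}]
If $\Ires\ne\varnothing$, take $p$ from Proposition~\ref{prop_p}. By Lemma~\ref{lem_regularity}, $p\in C^{k,\alpha}_{\rm loc}(X_1)$ whenever $k+\alpha<D$, and $p(x)=x+O(|x|^{3/2})$. If $\Ires=\varnothing$, no monomial of $G$ involves only $y_1,\dots,y_d$. Then $R=A$ on $X_1$, and we take $p(x)=x$.

In both cases, choose a ball $B\subset X_1$ about zero with $p(\overline B)\subset W$, and put $h=K\circ p$. We have $AB\subset B$, $h(0)=0$, $Dh(0)=\iota_{X_1}$ and
\[
 f\circ h=K\circ R\circ p=K\circ p\circ A=h\circ A.
\]
Shrink $B$ so that $\|Dh-\iota_{X_1}\|\le1/2$ on it. Then $h$ is an embedding, its image is tangent to $X_1$, and $f(h(B))=h(AB)\subset h(B)$.

\emph{Regularity.} Without resonances, $h=K|_B$ is analytic. With resonances, $h\in C^{k,\alpha}(B)$ whenever $k+\alpha<D$, because $K$ is analytic and $p\in C^{k,\alpha}_{\rm loc}(X_1)$. The ball $B$ does not depend on $k$ or $\alpha$. This proves Corollary~\ref{cor_weighted}, and (i) follows from \eqref{indices}.

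\emph{Approximation.} Let $K^{<N}$ be the Taylor polynomial of $K$ of degree $N-1$. Since $p=O(|x|)$, we have $h=K^{<N}\circ p+O(|x|^N)$. Without resonances, we take $h^{<N}=K^{<N}|_{X_1}$. With resonances, $K^{<N}\circ p$ is an admissible logarithmic polynomial, and we let $h^{<N}$ be its part of degree less than $N$. The finitely many discarded monomials are $O(|x|^{N-\varepsilon})$ by Lemma~\ref{lem_regularity}(a). Thus $h-h^{<N}=O(|x|^{N-\varepsilon})$. The bound for $f\circ h^{<N}-h^{<N}\circ A$ follows from \eqref{invariance}, since $f$ is Lipschitz near zero. This proves (ii).

\emph{Reality.} Let $\sigma$ be the conjugation. It commutes with $f$, and $\sigma e_j=e_{\bar\jmath}$ for an involution $j\mapsto\bar\jmath$ with $\lambda_{\bar\jmath}=\overline{\lambda_j}$. By the uniqueness in Proposition~\ref{prop_normal}, $K$ and $R$ commute with $\sigma$. This settles the case without resonances. Otherwise, $a_{\bar\jmath}=a_j$ gives $\tau\circ\sigma=\tau$ and $J(\bar n)=J(n)$, where $\bar n$ is the permuted multi-index. By induction along the recursion \eqref{component} and the uniqueness in Lemma~\ref{lem_shift}, the polynomials $U_{\bar\jmath,\bar n}$ and $U_{j,n}$ have conjugate coefficients. So $p$ commutes with $\sigma$, and hence so does $h$. This proves (iii).
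\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_conj}]
Here $Dh(0)=I$, so the inverse function theorem applies in $C^{k,\alpha}$, or in the analytic class if there are no resonances.
\end{proof}

\begin{remark}
In \cite{KL} it is also shown that the logarithmic expansion of $h$ converges in the H\"older norms. This too follows from \eqref{factorization}. For $z\in\C$, let $p^z$ be obtained from $p$ by multiplying each monomial $x^n\tau^q$ by $z^{|n|}$. Shrink $B$ so that the sets $p^z(B)$, $|z|\le2$, lie in one compact subset of $W$. For $k+\alpha<D$, the maps $K\circ p^z$ are then bounded in $C^{k,\alpha}(B)$, uniformly for $|z|\le2$. The coefficient of $z^N$ in the Taylor series of $z\mapsto K(p^z(x))$ is $h^{<N+1}(x)-h^{<N}(x)$. Cauchy's formula on $|z|=2$ bounds the $C^{k,\alpha}(B)$ norm of this coefficient by $C2^{-N}$. Taking $z=1$ shows that $h^{<N}\to h$ in $C^{k,\alpha}(B)$.
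\end{remark}

\section{An Example with Two Logarithmic Variables}\label{sec_example}

\begin{example}
Let $0<\mu<1$ and
\[
 f(y)=\big(\mu^2y_1,\ \mu^3y_2,\ \mu^4(y_3+y_1^2),\ \mu^5(y_4+y_1y_2),\ \mu^9(y_5+y_3y_4)\big),
\]
and let $X_1$ be spanned by $e_1$ and $e_2$. The map is already in normal form, so $K$ is the identity. The resonant indices are $(2,0)$, $(1,1)$, $(3,1)$ and $(0,3)$. The corresponding pairs $(\Delta_1,\Delta_2)$ are $(2,\frac43)$, $(1,\frac53)$, $(3,3)$ and $(0,3)$. Hence $D=\frac53$, $r_*=1$ and $\alpha_*=\frac23$, and
\[
 J(2,0)=\{1\},\qquad J(1,1)=\{2\},\qquad J(3,1)=\{1,2\}.
\]
Proposition~\ref{prop_p} gives
\[
 h(x)=\Big(x_1,\ x_2,\ \tau_1x_1^2,\ \tau_2x_1x_2,\ \tfrac16\tau_1(\tau_1-1)(3\tau_2-\tau_1-1)\,x_1^3x_2\Big),
\]
which is $C^{1,\alpha}$ for all $\alpha<\frac23$.

Neither logarithm can replace the other. The function $\tau_1x_1x_2$ is a multiple of $x_1x_2\log|x_1|$, which is not $C^1$. For $\tau_2x_1^2$, restrict to real variables and put $g=\partial_{x_2}(\tau_2x_1^2)$. Then $g(Ax)=\mu g(x)$ and $g(x_1,0)=0$, so
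\[
 g(\mu^{2m},\mu^{3m})-g(\mu^{2m},0)=\mu^mg(1,1)\ne0.
\]
Thus $\tau_2x_1^2$ is not $C^{1,\alpha}$ near zero for any $\alpha>\frac13$.
\end{example}

\section{Conclusion}\label{sec_conclusion}

The factorization $h=K\circ p$ separates two issues. Convergence concerns only $K$, and is settled by the classical normal form argument. Loss of smoothness concerns only the finitely many monomials of $p$, and is controlled by the ratio $e^{-b_i(D-k-\alpha)}$ in \eqref{geometric}. Like \cite{KL}, we have assumed a semisimple linear part and a contracting selected subspace. We make no claim for Jordan blocks or for subspaces with both stable and unstable directions.

\end{document}
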